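\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\spn}{span}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
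\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\D}{\mathsf{D}}

\title{Near-Optimal Simplification of Multiparameter Persistence Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deleting the short bars of a single parameter persistence module produces the smallest module within a prescribed interleaving distance $\eps$. With two or more parameters the corresponding minimisation is \textsf{NP}-hard. We show that it can nevertheless be solved almost optimally. Suppose that a finitely presented module $M$ is $\eps$-close to some unknown module with $s$ generators and relations. For two parameters, an explicit functor produces a module of size $O(s/\eta)$ within distance $(1+\eta)\eps$ of $M$, for any $\eta\in(0,1]$. For any fixed number of parameters, a polynomial time algorithm produces a module of size at most $(1+\eta)s$ within distance $O(\eps\log^4 s/\eta)$. If only generators are counted, we obtain $O(s\log s)$ of them within distance $O(\eps\log s)$. This last bound is essentially sharp. For three or more parameters over a finite field, distance $\eps\log^{1-\eta}s$ cannot be achieved with any polylogarithmic loss in size, unless \textsf{NP} has randomised quasi-polynomial time algorithms.
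\end{abstract}

\section{Introduction}

One of the original purposes of persistent homology was to separate topological features from noise \cite{ELZ02}. In a single parameter this task has an exact solution. Discarding the bars of length at most $2\eps$ moves a module by at most $\eps$ in the interleaving distance $d_I$, and by the isometry theorem \cite{Les15} no other module that close has a smaller presentation. The result is easy to compute, it retains all of the information visible at scale $\eps$, and its size is a stable count of the significant features.

Multiparameter modules have no bar code \cite{CZ09}, and $d_I$ is \textsf{NP}-hard to compute for them \cite{BBK20}. They are therefore usually studied through incomplete invariants such as the fibered bar code. Vipond showed that the fibered bar code controls $d_I$ in a small ball about any finitely presented module \cite{Vip20}. The core of his argument is a procedure for removing noise, in which merge and simplification functors bring a perturbed module back onto the grid of the original. That procedure needs the original grid to be known, and the noise to be much smaller than the gaps between its lines. A module computed from data comes with neither guarantee.

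We study the problem in which only $M$ and $\eps$ are given, and one must find a module within distance $\eps$ of $M$ whose presentation is as small as possible. A solution gives a compact description of $M$ which is complete up to error $\eps$. Scolamiero, Chach\'olski, Lundman, Ramanujam and \"Oberg proposed the least number of generators in such a ball as the multiparameter count of features, and introduced denoising as a possible means of computing it \cite{Sco17}. This number is now called the stable rank. G\"afvert and Chach\'olski proved that it is \textsf{NP}-hard to compute, already for two parameters \cite{GC17}. We are not aware of any earlier approximation guarantee for the stable rank, or for the size of a presentation.

\subsubsection*{Our contributions}

Write $\size(M)$ for the number of generators and relations in a minimal presentation of $M$, and $\size_\eps(M)$ for the least size of a module within distance $\eps$ of $M$. Define $\gen(M)$ and the stable rank $\gen_\eps(M)$ in the same way, counting only generators.

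For two parameters we show that rounding to a regular grid, followed by Vipond's simplification functor, is within a constant factor of optimal for every module (Theorem~\ref{thm:two}). For each integer $k\geq1$ this gives a functor $\D_{\eps,k}$ with
\begin{equation}\label{eq:two}
d_I(M,\D_{\eps,k}M)\leq\Big(1+\frac1{2k}\Big)\eps,\qquad \size(\D_{\eps,k}M)\leq(8k+2)\size_\eps(M).
\end{equation}

This construction fails for three parameters. Our main result is a different algorithm, which runs in polynomial time for any fixed number of parameters and over any field (Theorem~\ref{thm:main}). Writing $s=\gen_\eps(M)$, it returns a module $M'$ with
\begin{equation}\label{eq:gen}
d_I(M,M')=O(\eps\log s),\qquad \gen(M')=O(s\log s).
\end{equation}
The method extends to relations, and almost all of the loss in size can be removed. Writing instead $s=\size_\eps(M)$, for any $\eta\in(0,1]$ we obtain
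\begin{equation}\label{eq:size}
d_I(M,M')=O(\eta^{-1}\eps\log^4 s),\qquad \size(M')\leq(1+\eta)s.
\end{equation}
These bounds do not depend on the size of $M$ or on the spacing of its grades. For two parameters \eqref{eq:size} holds with no logarithmic factor (Corollary~\ref{cor:two}).

We then prove that a logarithmic loss is forced from three parameters onwards (Theorem~\ref{thm:hard}). Fix a finite field, and count either generators or the whole presentation. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no polynomial time algorithm loses only constant factors in both distance and size. Unless \textsf{NP} has randomised quasi-polynomial time algorithms, none loses only a factor $\log^{1-\eta}s$ in distance and a polylogarithmic factor in size.

Thus, when a polylogarithmic loss in size is allowed, the best achievable loss in distance for the stable rank is arbitrarily close to $1$ for two parameters, and is $\log^{1\pm o(1)}s$ for three or more. For the size of a presentation we place the corresponding exponent between $1$ and $2$, and we do not determine it.

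\subsubsection*{Related work}

The functors of Section~\ref{sec:functors} are adapted from \cite{Vip20}; restriction to a grid also appears in \cite{Sco17,BS25}. What is new there is the comparison of their output with every nearby module. Exact minimal presentations are computed in \cite{LW22,FKR23}, but these retain all of the noise. Bjerkevik's pruning \cite{Bje25} perturbs a module in order to decompose it, which is a different aim from making it small. Oudot and Scoccola prove a stability theorem for Betti numbers in which Betti numbers of opposite parity may cancel \cite{OS24}. Our bounds concern unsigned counts.

We borrow several ideas. The description of the stable rank by submodules (Lemma~\ref{lem:gens}) is essentially in \cite{Sco17,GC17}, and Lemma~\ref{lem:schanuel} is a form of the persistent Schanuel lemma of \cite{OS24}. Lemma~\ref{lem:round} combines Lesnick's joint presentation of interleaved modules \cite[Theorem~4.4]{Les15} with the shifted grids of Hochbaum and Maass \cite{HM85}. Lemma~\ref{lem:sandwich} is an instance of the classical bounds on numbers of generators over one-dimensional rings \cite{Sal78}.

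Covering in rounds, and proving hardness by stacking covering problems in layers, both come from work on the asymmetric $k$-centre problem \cite{PV98,Chu05}. Our setting differs in that an element may be generated jointly by several others, and in that generators may be arbitrary linear combinations. We deal with the first difficulty by a sequence of rank potentials, and with the second by a random construction.

\subsection*{Outline of Content}

Section~\ref{sec:prelims} fixes notation and restates the problem in terms of approximate generating sets.

Section~\ref{sec:functors} studies the grid and simplification functors, and settles the case of two parameters.

Section~\ref{sec:main} contains the general algorithm.

Section~\ref{sec:hard} proves the lower bound. It depends only on Section~\ref{sec:prelims}.

Section~\ref{sec:app} records the consequences for noisy data and for Betti numbers.

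\section{Preliminaries}\label{sec:prelims}

We recall only what is needed below, and refer to \cite{CZ09,Les15} for background.

\subsection{Multiparameter Persistence Modules}

\subsubsection*{Notation}

Fix a field $\F$, and let $P_n$ be the ring of polynomials over $\F$ in $x_1,\dots,x_n$ with non-negative real exponents. A \emph{module} is a finitely presented $\R^n$-graded $P_n$-module, which we also regard as a functor from the poset $\R^n$ to vector spaces. Finitely generated submodules, kernels and cokernels are again finitely presented. All elements are homogeneous. The grade of $z$ is $\gr(z)$, and $\langle\cX\rangle$ is the submodule generated by a set $\cX$.

For $\bp\in\R^n$ and $a\in\R$ we write $\bp+a$ for $\bp+(a,\dots,a)$, and we define the shift $M(a)$ by $M(a)_\bp=M_{\bp+a}$. A morphism $M\to N$ \emph{of degree $a$} means a morphism $M\to N(a)$. For $a\geq0$ we put $t^a=(x_1\cdots x_n)^a$. The submodule $t^aM\subseteq M$ is thus given by $(t^aM)_\bp=\Ima(M_{\bp-a}\to M_\bp)$. In asymptotic bounds, $\log s$ stands for $\log_2(s+2)$.

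\begin{defn}[Interleaving Distance]
An \emph{$\eps$-interleaving} is a pair of morphisms $f:M\to N$ and $g:N\to M$ of degree $\eps$ with $gf=t^{2\eps}$ and $fg=t^{2\eps}$. The \emph{interleaving distance} $d_I(M,N)$ is the infimum of the $\eps$ for which one exists.
\end{defn}

If $d_I(M,N)\leq\eps$ then $M$ and $N$ are $\eps$-interleaved \cite[Theorem~6.1]{Les15}. We use this without further comment.

\begin{lem}[One-Sided Interleavings]\label{lem:shift}
Suppose $u:G\to M$ has degree $0$, $v:M\to G$ has degree $\delta$, and both composites equal $t^\delta$. Then $d_I(M,G(\delta/2))\leq\delta/2$. Such a $v$ exists if $u$ is injective with cokernel killed by $t^\delta$, or surjective with kernel killed by $t^\delta$.
\end{lem}

\begin{proof}
After the shift, both $u$ and $v$ have degree $\delta/2$. In the injective case take $v(z)=u^{-1}(t^\delta z)$. In the surjective case take $v(z)=t^\delta z'$ for any preimage $z'$ of $z$.
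\end{proof}

\subsection{Presentations}

A minimal presentation of $M$ has at once the least number $\gen(M)$ of generators and the least number $\rel(M)$ of relations among all presentations. We put $\size(M)=\gen(M)+\rel(M)$. Throughout, $\mu$ denotes either $\gen$ or $\size$.

\begin{defn}[Simplification]
For $\eps>0$ let $\mu_\eps(M)=\min\{\mu(N): d_I(M,N)\leq\eps\}$. A module $M'$ is an \emph{$(a,b)$-simplification} of $M$ at scale $\eps$, with respect to $\mu$, if
\[
d_I(M,M')\leq a\eps\qquad\text{and}\qquad\mu(M')\leq b\,\mu_\eps(M).
\]
\end{defn}

An $(a,b)$-simplification also estimates the invariant $\mu_\eps$, since $\mu_{a\eps}(M)\leq\mu(M')\leq b\,\mu_\eps(M)$.

\begin{defn}[Approximate Generating Set]
A finite set $\cX$ of elements of $M$ is \emph{$\delta$-generating} if $t^\delta M\subseteq\langle\cX\rangle$.
\end{defn}

\begin{lem}[Stable Rank via Generating Sets]\label{lem:gens}
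If $\cX$ is $2\eps$-generating then $d_I(M,\langle\cX\rangle(\eps))\leq\eps$. The least cardinality of such a set is $\gen_\eps(M)$.
\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:shift}, and gives $\gen_\eps(M)\leq|\cX|$. Conversely, let $(f,g)$ be an $\eps$-interleaving of $M$ and $N$. Then $g(N)$ is generated by $\gen(N)$ elements and contains $gf(M)=t^{2\eps}M$.
\end{proof}

The next lemma does the same for relations.

\begin{lem}[Approximate Generation of Relations]\label{lem:schanuel}
Let $\pi:F\to M$ be a morphism from a free module whose image contains $t^cM$, where $c\geq0$. If $d_I(M,N)\leq\eps$, then $\ker\pi$ has a $(c+2\eps)$-generating set with at most $\gen(F)+\rel(N)$ elements.
\end{lem}

\begin{proof}
Let $(f,g)$ be an $\eps$-interleaving and let $\pi':F'\to N$ be a minimal free cover. Put $K=\ker\pi$ and $K'=\ker\pi'$. By freeness there are morphisms $\alpha:F\to F'$ of degree $\eps$ and $\beta:F'\to F$ of degree $c+\eps$ with $\pi'\alpha=f\pi$ and $\pi\beta=t^cg\pi'$. They satisfy $\alpha(K)\subseteq K'$ and $\beta(K')\subseteq K$, and $\omega=t^{c+2\eps}-\beta\alpha$ maps $F$ into $K$. For $z\in K$ we have
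\[
t^{c+2\eps}z=\omega(z)+\beta\alpha(z)\in\omega(F)+\beta(K').
\]
The module on the right lies in $K$ and is generated by $\gen(F)+\rel(N)$ elements.
\end{proof}

\begin{ex}[The Fibered Bar Code Does Not Determine the Stable Rank]
Let $M$ be free on generators at $(i,-i)$ for $1\leq i\leq r$. Let $N$ be the direct sum of the interval modules on the upsets $\{\bp:\dim M_\bp\geq k\}$ for $1\leq k\leq r$. The two modules have equal dimensions and injective internal maps, so they have the same fibered bar code. The $k$th upset has $r-k+1$ minimal points, so $\gen(N)=r(r+1)/2$.

The module $N$ is constant on the cells of the integer grid. For $\delta<1$, moving each element of a $\delta$-generating set to the least point of its cell therefore gives a generating set. Hence $\gen_\eps(N)=r(r+1)/2$ for $\eps<1/2$, whereas $\size(M)=r$.
\end{ex}

\begin{rmk}[Model of Computation]
The number $n$ of parameters is fixed. A module is given by a presentation matrix with rational grades, numerical inputs are rational, and field operations have unit cost. Every submodule, quotient or kernel that we form is constant on the cells of the grid spanned by the grades involved. This grid has polynomially many points, so minimal presentations can be found in polynomial time by Gaussian elimination at each point. The degree of the polynomial depends on $n$.
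\end{rmk}

\section{Grid and Simplification Functors}\label{sec:functors}

We first show that, in any number of parameters, rounding to a coarse grid converts a loss in size into a loss in distance. We then combine rounding with the simplification functor to prove \eqref{eq:two}.

\subsection{Grid Functor}

\begin{defn}[Grid Functor]
Let $\Gamma=(u+h\Z)^n$ with $u\in\R$ and $h>0$. Write $\lfloor\bp\rfloor$ and $\lceil\bp\rceil$ for coordinate-wise rounding down and up to $\Gamma$. The module $M^\Gamma$ is defined by $(M^\Gamma)_\bp=M_{\lfloor\bp\rfloor}$.
\end{defn}

This functor is exact, and it moves the generator of a free module from $\bp$ to $\lceil\bp\rceil$. A presentation of $M$ therefore gives one of $M^\Gamma$, with the same matrix of scalars and all grades rounded up. Since $\lfloor\bp\rfloor\leq\bp\leq\lfloor\bp+h\rfloor$, Lemma~\ref{lem:shift} gives
\begin{equation}\label{eq:grid}
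d_I(M,M^\Gamma(h/2))\leq h/2.
\end{equation}

\begin{lem}[Rounding Removes Most Surplus Generators and Relations]\label{lem:round}
Suppose $d_I(M,N)\leq\delta$ with $\delta>0$. Let $k\geq1$ be an integer, and put $\Gamma_j=(2\delta j+2\delta k\Z)^n$ for $0\leq j<k$. Then for some $j$
\[
\mu(M^{\Gamma_j})\leq\mu(N)+\frac nk\big(2\mu(M)+\mu(N)\big).
\]
\end{lem}

\begin{proof}
Shift $N$ so that the interleaving morphism $M\to N$ has degree $2\delta$ and the morphism $N\to M$ has degree $0$. Take minimal presentations $\langle\cX\mid\cR\rangle$ of $M$ and $\langle\cY\mid\cR'\rangle$ of $N$. Lift the two morphisms to $\alpha:\Free[\cX]\to\Free[\cY]$ and $\beta:\Free[\cY]\to\Free[\cX]$. For $x\in\cX$ and $y\in\cY$ put
\[
u_x=t^{2\delta}x-\alpha(x),\qquad v_y=y-\beta(y).
\]
Then $M$ is presented by the generators $\cX\sqcup\cY$ and the relations $\cR\cup\{v_y\}$. The relations $\cR'$ and $u_x$ also hold in $M$, and we add them to this presentation.

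Let $J$ be the submodule generated by $\cR'$ and the $u_x$. It contains $(t^{2\delta}-\alpha)(z)$ for every $z\in\Free[\cX]$. For $r\in\cR$ and $y\in\cY$, both $\alpha(r)$ and $(t^{2\delta}-\alpha\beta)(y)$ lie in $\langle\cR'\rangle$. Hence
\begin{equation}\label{eq:redundant}
t^{2\delta}r=(t^{2\delta}-\alpha)(r)+\alpha(r)\in J,\qquad
t^{2\delta}v_y=(t^{2\delta}-\alpha\beta)(y)-(t^{2\delta}-\alpha)(\beta(y))\in J.
\end{equation}

Round this presentation up to $\Gamma_j$. Call an element $z$ \emph{safe} if $\lceil\gr(z)\rceil=\lceil\gr(z)+2\delta\rceil$. By \eqref{eq:redundant}, each safe $r$ and each safe $v_y$ becomes a consequence of $\cR'$ and the $u_x$, so we delete it. If $x$ is safe, then $u_x$ acquires the same grade as $x$ and expresses $x$ in terms of $\cY$. We then eliminate $x$ and $u_x$ by substitution.

The remaining generators are $\cY$ and the unsafe $x$. The remaining relations are $\cR'$, the unsafe $r$ and $v_y$, and the $u_x$ with $x$ unsafe.

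Any interval $[a,a+2\delta)$ contains exactly one point of $2\delta\Z$. So each coordinate of $\gr(z)$ makes $z$ unsafe for exactly one $j$, and $z$ is unsafe for at most $n$ of the $k$ grids. On average over $j$, there remain at most $\gen(N)+\frac nk\gen(M)$ generators and at most $\rel(N)+\frac nk(\size(M)+\gen(N))$ relations. The claim follows for both choices of $\mu$.
\end{proof}

\begin{prop}[Trading Size for Distance]\label{prop:trade}
Given numbers $a,b\geq1$ and $\eta\in(0,1]$, and an $(a,b)$-simplification $M'$ of $M$ at scale $\eps$, one can compute a $(9nab/\eta,\,1+\eta)$-simplification of $M$. The running time is polynomial in $b/\eta$ and the length of the input.
\end{prop}

\begin{proof}
Let $N$ attain $\mu_\eps(M)$, so that $d_I(M',N)\leq\delta:=2a\eps$. Take $k=\lceil3nb/\eta\rceil$. By Lemma~\ref{lem:round}, one of the $k$ modules $(M')^{\Gamma_j}$ has $\mu$ at most $(1+\eta)\mu(N)$. Compute them all, and return the smallest, shifted by $\delta k$. By \eqref{eq:grid} its distance from $M$ is at most $a(1+2k)\eps\leq9nab\eps/\eta$.
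\end{proof}

\subsection{Simplification Functor}

In this subsection $n=2$. Up to a shift, $M\mapsto t^{2\eps}M$ is the simplification functor $\mathsf{S}_{2\eps}$ of \cite{Vip20}.

\begin{defn}[Denoising Functor]
For $\eps>0$ and an integer $k\geq1$, put $h=\eps/k$ and $\Gamma=(h\Z)^2$. Define
\[
\D_{\eps,k}M=(t^{2\eps}M^\Gamma)(\eps+h/2).
\]
\end{defn}

\begin{thm}[Simplification in Two Parameters]\label{thm:two}
For every 2-parameter module $M$ we have $d_I(M,\D_{\eps,k}M)\leq(1+\frac1{2k})\eps$. Moreover, for every $N$ with $d_I(M,N)\leq\eps$,
\[
\gen(\D_{\eps,k}M)\leq(4k+1)\gen(N),\qquad\rel(\D_{\eps,k}M)\leq(4k+1)\size(N).
\]
\end{thm}

Modules whose grades lie in $\Gamma$ may be identified with finitely generated $\Z^2$-graded modules over $\F[x,y]$, where $x=x_1^h$ and $y=x_2^h$. Then $t^{2\eps}=(xy)^{2k}$. The theorem holds because the ring $\F[x,y]/(xy)^{2k}$ is one-dimensional.

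\begin{lem}[Sandwiched Modules Have Few Generators]\label{lem:sandwich}
Let $G$ be a finitely generated graded $\F[x,y]$-module, and let $A$ be a graded submodule containing $(xy)^eG$. Then $\gen(A)\leq(2e+1)\gen(G)$.
\end{lem}

\begin{proof}
Let $G_0\supseteq\dots\supseteq G_{2e}$ be the filtration $G\supseteq xG\supseteq\dots\supseteq x^eG\supseteq x^eyG\supseteq\dots\supseteq x^ey^eG$. Each term is generated by $\gen(G)$ elements. Each quotient $G_i/G_{i+1}$ is killed by $x$ or by $y$, so it is a module over a principal ideal domain. Its submodule $(A\cap G_i)/(A\cap G_{i+1})$ is therefore generated by $\gen(G)$ elements, and by the graded Nakayama lemma these may be taken homogeneous. Lifts of these elements for $0\leq i<2e$, together with generators of $G_{2e}\subseteq A$, generate $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The distance bound follows from \eqref{eq:grid} and Lemma~\ref{lem:shift}.

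Since $\eps\in h\Z$, the grid functor commutes with the shift by $\eps$. There is therefore an $\eps$-interleaving $(f,g)$ of $M^\Gamma$ and $N^\Gamma$. As $t^{2\eps}M^\Gamma=g(\Ima f)$, the module $\D_{\eps,k}M$ is a shift of $\Ima f/(\Ima f\cap\ker g)$.

Write $N^\Gamma=F/K$ with $F$ free, $\gen(F)=\gen(N)$ and $\gen(K)\leq\rel(N)$. Let $B\subseteq A\subseteq F$ be the preimages of $\Ima f\cap\ker g$ and $\Ima f$, so that $\D_{\eps,k}M$ is a shift of $A/B$. The identity $fg=t^{2\eps}$ gives
\[
t^{2\eps}F\subseteq A\subseteq F,\qquad t^{2\eps}K\subseteq t^{2\eps}B\subseteq K.
\]
As $F$ is torsion-free, $t^{2\eps}B$ is a shift of $B$. Lemma~\ref{lem:sandwich} now gives $\gen(A)\leq(4k+1)\gen(N)$ and $\gen(B)\leq(4k+1)\rel(N)$.

By Hilbert's syzygy theorem applied to $F/A$, the kernel of a minimal free cover of $A$ is free. Its rank is at most $\gen(A)$, so $\rel(A)\leq\gen(A)$. Finally $\gen(A/B)\leq\gen(A)$ and $\rel(A/B)\leq\rel(A)+\gen(B)$.
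\end{proof}

In particular $\D_{\eps,1}M$ is a $(\frac32,10)$-simplification for both choices of $\mu$. Proposition~\ref{prop:trade} then gives the other end of the trade-off.

\begin{cor}[Almost Optimal Size in Two Parameters]\label{cor:two}
For $n=2$ and $\eta\in(0,1]$, an $(O(1/\eta),1+\eta)$-simplification can be computed in time polynomial in $1/\eta$ and the length of the input.
\end{cor}

\begin{ex}[Failure in Three Parameters]
Let $M\subseteq P_3$ be the ideal generated by $x_3$ and the monomials $x_1^ix_2^{r-i}$ for $i=0,\dots,r$, where $r\geq1$. The single element $x_3$ is $1$-generating and generates a free module, so $\size_{1/2}(M)=1$. However, $M$ is torsion-free and has integer grades. The analogue of $\D_{1/2,k}$ therefore only shifts it, and leaves all $r+2$ generators in place.
\end{ex}

\section{Simplification in Any Number of Parameters}\label{sec:main}

We now prove our main result.

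\begin{thm}[Near-Optimal Simplification]\label{thm:main}
Fix $n\geq1$ and $\rho\in(0,1]$. Put $\kappa=1$ if $\mu=\gen$ and $\kappa=2$ if $\mu=\size$. There are deterministic polynomial time algorithms which, given an $n$-parameter module $M$ and $\eps>0$, compute an $(a,b)$-simplification of $M$ at scale $\eps$ with each of the following guarantees, where $s=\mu_\eps(M)$:
\begin{enumerate}[label=(\roman*)]
\item $a=O(\log^\kappa s)$ and $b=O(\log^\kappa s)$;
\item $a=O(1)$ and $b=O(s^\rho)$;
\item $a=O(\eta^{-1}\log^{2\kappa}s)$ and $b=1+\eta$, for any given $\eta\in(0,1]$, in time polynomial also in $1/\eta$.
\end{enumerate}
The implied constants depend only on $n$, and in (ii) on $\rho$.
\end{thm}

By Lemmas~\ref{lem:gens} and~\ref{lem:schanuel}, it is enough to find small approximate generating sets. Until the proof of the theorem we therefore work in the following setting. We are given $M$ and $\delta>0$, and $M$ has a $\delta$-generating set $\cE$ with at most $s$ elements, where $s\geq1$. The algorithm knows neither $\cE$ nor $s$.

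A direct greedy method does not work, because an element of $t^\delta M$ may need many members of $\cE$ before it is generated. We use instead the chain
\[
t^\delta M\supseteq t^\delta\langle\cE\rangle\supseteq t^{2\delta}M\supseteq t^{2\delta}\langle\cE\rangle\supseteq t^{3\delta}M\supseteq\cdots
\]
in which known modules alternate with unknown small ones. While much of $t^{(j+1)\delta}M$ remains to be generated, some single element makes good progress on $t^{j\delta}M$. Such progress cannot continue for long, so after $O(s)$ steps the remainder at level $j+1$ is at most half of what it was at level $j$. Thus logarithmically many levels suffice.

We first reduce to a set of test grades whose number is bounded in terms of $s$ alone.

\begin{lem}[Few Grades Suffice]\label{lem:grades}
One can compute in polynomial time a set $\cP\subset\R^n$ with $|\cP|\leq s^n$ such that the spaces $M_\bp$ for $\bp\in\cP$ generate a submodule containing $t^{n\delta}M$.
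\end{lem}

\begin{proof}
Write $\langle M_\cP\rangle$ for the submodule generated by these spaces. Start with the set $\cP$ of grades of the generators of $M$, and perform the following step for $i=1,\dots,n$.

Discard each $\bp\in\cP$ with $t^\delta M_\bp=0$. For each remaining $\bp$ put $\bq=\bp+\delta$, and let $\bq^a$ be $\bq$ with its $i$th coordinate replaced by $a$. Consider
\[
I_\bp=\{a\leq q_i:\ t^\delta M_\bp\subseteq\Ima(M_{\bq^a}\to M_\bq)\}.
\]
The image in question is spanned by the generators of $M$ of grade at most $\bq^a$. So $I_\bp$ is a closed interval whose left endpoint is a coordinate of a generator, and we can compute it.

The non-zero space $t^\delta M_\bp$ lies in the submodule generated by those elements of $\cE$ whose grade is at most $\bq$. The largest $i$th coordinate of these grades belongs to $I_\bp$. Hence some set of at most $s$ numbers meets all of the intervals $I_\bp$. We find a smallest such set by the usual sweep, which repeatedly takes the least right endpoint of an interval not yet met. Replace each $\bp$ by $\bq^a$, where $a\in I_\bp$ belongs to this set.

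The new set $\cP'$ satisfies $t^\delta\langle M_\cP\rangle\subseteq\langle M_{\cP'}\rangle$, and its $i$th coordinates take at most $s$ values. The other coordinates have only been translated by $\delta$, so they take no more values than before. After $n$ steps we have the required set.
\end{proof}

\begin{defn}[Rank Potentials]
Fix a finite set $\cQ\subset\R^n$. For a finite set $\cX$ of elements of $M$ and an integer $j\geq1$, put
\[
\Phi_j(\cX)=\sum_{\bq\in\cQ}\dim\big(t^{j\delta}(M/\langle\cX\rangle)\big)_\bq .
\]
\end{defn}

These are non-negative integers, and they do not increase when $\cX$ is enlarged.

\begin{lem}[Greedy Step]\label{lem:step}
Given $\cQ$, $\cX$ and $j$ with $\Phi_{j+1}(\cX)>0$, one can find in polynomial time an element $z\in t^{j\delta}M$ with
\[
\Phi_j(\cX\cup\{z\})\leq\Phi_j(\cX)-\frac{\Phi_{j+1}(\cX)}{2s}.
\]
\end{lem}

\begin{proof}
Say that $z\in t^{j\delta}M$ is \emph{visible} at $\bq\in\cQ$ if $\gr(z)\leq\bq$ and $z$ has non-zero image in $(M/\langle\cX\rangle)_\bq$. A cyclic module has dimension at most one at each grade. Adding $z$ to $\cX$ therefore lowers $\Phi_j$ by exactly the number of points at which $z$ is visible.

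The elements $t^{j\delta}e$, for $e\in\cE$, generate a submodule containing $t^{(j+1)\delta}M$. So at least $\dim(t^{(j+1)\delta}(M/\langle\cX\rangle))_\bq$ of them are visible at each $\bq$. Summing over $\cQ$, we see that one of them is visible at $\Phi_{j+1}(\cX)/s$ or more points. After multiplying it by a monomial, we may suppose that its grade is the meet of those points. This meet lies in the grid spanned by the coordinates of $\cQ$, which has at most $|\cQ|^n$ points.

For each point $\bg$ of that grid, compute the set $\cQ_\bg$ of points at which some element of $(t^{j\delta}M)_\bg$ is visible. Choose $\bg$ with $|\cQ_\bg|$ largest, so that $|\cQ_\bg|\geq\Phi_{j+1}(\cX)/s$. It remains to find one element visible at half of $\cQ_\bg$.

Take a basis $z_1,\dots,z_d$ of $(t^{j\delta}M)_\bg$. For $\bq\in\cQ_\bg$ let $i(\bq)$ be the largest index of a basis element visible at $\bq$. We construct $z=\sum c_iz_i$ by choosing $c_1,\dots,c_d\in\{0,1\}$ in order. If $i(\bq)=i$, then the visibility of $z$ at $\bq$ depends only on $c_1,\dots,c_i$, and given the earlier coefficients it holds for at least one value of $c_i$. Choose $c_i$ so that it holds for at least half of the points with $i(\bq)=i$.
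\end{proof}

\begin{prop}[Finding Approximate Generating Sets]\label{prop:greedy}
One can compute in polynomial time an $(n+k+1)\delta$-generating set $\cX$ of $M$, with either of the following guarantees:
\begin{enumerate}[label=(\alph*)]
\item the algorithm chooses and returns the integer $k\geq1$, with $k\leq1+(n+1)\log_2s$, and $|\cX|\leq4ks$;
\item the integer $k\geq1$ is fixed in advance, and $|\cX|\leq4ks^{1+(n+1)/k}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\cP$ from Lemma~\ref{lem:grades} and compute $B=|\cP|\cdot\max_\bq\dim(t^\delta M)_\bq$. Since $t^\delta M\subseteq\langle\cE\rangle$, we have $B\leq s^{n+1}$. Choose positive integers $k$ and $\lambda$ with $\lambda^k>B$. In case (a), take $\lambda=2$ and $k$ least. In case (b), take $\lambda$ least, so that $\lambda\leq2s^{(n+1)/k}$. Put $\cQ=\cP+(k+1)\delta$, and note that $\Phi_1(\emptyset)\leq B$.

Start with $\cX=\emptyset$ and perform rounds $j=1,\dots,k$. In round $j$, add to $\cX$ the element given by Lemma~\ref{lem:step} for as long as $\Phi_{j+1}(\cX)>B/\lambda^j$.

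At the start of round $j$ we have $\Phi_j(\cX)\leq B/\lambda^{j-1}$. Each step of the round lowers $\Phi_j$ by at least $1$, and by more than $B/(2s\lambda^j)$. The round therefore has at most $\min(B,2\lambda s)$ steps. Hence the running time is polynomial and $|\cX|\leq2k\lambda s$.

At the end $\Phi_{k+1}(\cX)\leq B/\lambda^k<1$, so $\Phi_{k+1}(\cX)=0$. This means that $t^{(k+1)\delta}M_\bp\subseteq\langle\cX\rangle$ for every $\bp\in\cP$. By the choice of $\cP$, it follows that $t^{(n+k+1)\delta}M\subseteq\langle\cX\rangle$.
\end{proof}

To prove the theorem we apply this proposition once for the generators and once for the relations.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $t^{2\eps}M=0$, return the zero module. Otherwise $s\geq1$, and by Lemma~\ref{lem:gens} there is a $2\eps$-generating set with at most $s$ elements. Proposition~\ref{prop:greedy} gives a $c$-generating set $\cX$, where $c=2(n+k+1)\eps$. For $\mu=\gen$ we return $\langle\cX\rangle(c/2)$, which is within $c/2$ of $M$.

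For $\mu=\size$, let $F=\Free[\cX]$ and compute the kernel $K$ of $F\to M$. Lemma~\ref{lem:schanuel} shows that $K$ has a $(c+2\eps)$-generating set with at most $|\cX|+s$ elements. Apply Proposition~\ref{prop:greedy} to $K$, and write $k'$ for its parameter. We obtain a $c'$-generating set $\cR$ of $K$, where $c'=(n+k'+1)(c+2\eps)$. The surjection $F/\langle\cR\rangle\to\langle\cX\rangle$ has kernel killed by $t^{c'}$. By two uses of Lemma~\ref{lem:shift}, the module
\[
M'=(F/\langle\cR\rangle)\big((c+c')/2\big)
\]
is within $(c+c')/2=O(kk'\eps)$ of $M$. Its size is at most $|\cX|+|\cR|$.

For (i), use guarantee (a) each time. Then $|\cX|\leq4ks$ and $|\cR|\leq4k'(4k+1)s$, and both $k$ and $k'$ are $O(\log s)$.

For (ii), use guarantee (b) with $k=k'=\lceil3(n+1)/\rho\rceil$. Then $|\cX|=O(s^{1+\rho/3})$ and $|\cR|=O(s^{(1+\rho/3)^2})=O(s^{1+\rho})$.

For (iii), note that the bounds $a$ and $b$ obtained in (i) are explicit functions of the numbers $k$ and $k'$, which the algorithm knows. We may therefore apply Proposition~\ref{prop:trade} to its output.
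\end{proof}

\section{Hardness in Three Parameters}\label{sec:hard}

We show that the loss in distance in Theorem~\ref{thm:main}(i) cannot be made much smaller than logarithmic.

\begin{thm}[Hardness of Simplification]\label{thm:hard}
Fix $n\geq3$, a finite field $\F$, and $\mu\in\{\gen,\size\}$. Let $m$ denote the number of generators and relations in the input. Let $c\geq1$ and $\eta\in(0,1)$ be constants.
\begin{enumerate}[label=(\roman*)]
\item If $(c,c)$-simplifications can be computed in polynomial time, then $\mathsf{NP}\subseteq\mathsf{BPP}$.
\item If $(\log^{1-\eta}m,\log^cm)$-simplifications can be computed in polynomial time, then every problem in \textsf{NP} has a bounded-error randomised quasi-polynomial time algorithm.
\end{enumerate}
\end{thm}

Since $\mu_\eps(M)\leq m$, part (ii) also applies to bounds stated in terms of $s=\mu_\eps(M)$.

We reduce from the nearest codeword problem, whose hardness of approximation goes back to \cite{ABSS97}. The form below is contained in \cite[Section~5]{BGR25}. The \emph{weight} of a vector is its number of non-zero coordinates.

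\begin{thm}[Hardness of the Nearest Codeword Problem \cite{ABSS97,BGR25}]\label{thm:ncp}
Fix a finite field $\F$. Given a subspace $C\subseteq\F^r$ and an integer $w\geq1$, consider the problem of distinguishing the following cases.
\begin{description}
\item[Yes:] some vector in $C$ has last coordinate $1$ and weight at most $w$.
\item[No:] every vector in $C$ with non-zero last coordinate has weight at least $\gamma w$.
\end{description}
This problem is \textsf{NP}-hard for every constant integer $\gamma\geq2$. For $\gamma=\lfloor2^{\sqrt{\log_2r}}\rfloor$ it is \textsf{NP}-hard under quasi-polynomial time reductions.
\end{thm}

We may assume that some vector in $C$ has last coordinate $1$ and that $\gamma w\leq r$, since otherwise the instance is easily decided.

The reduction attaches a vector space to each node of a tree of height $H$. One unit of shift identifies the space at a node with part of the space at its parent, and each suitable codeword gives a way of doing so. A light codeword lets all of the children use the same small part of the parent. If there is no light codeword, then the children need nearly independent parts, and almost nothing is saved at any level.

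\subsection{A Random Layer}

Fix an integer $H\geq1$, and put
\[
\theta=\frac1{4H},\qquad\Delta=48H^2r^2\gamma w,\qquad d_0=1,\qquad d_h=(1+\theta)\Delta d_{h-1}\quad(1\leq h\leq H).
\]
Let $A_0=\F$. For $h\geq1$, the number $d_h/(\gamma w)=12H(4H+1)r^2d_{h-1}$ is an integer greater than $r$. Let $\mathbb K$ be the extension of $\F$ of this degree, and regard $A_h=\mathbb K^{\gamma w}$ as an $\F$-space of dimension $d_h$. Choose distinct $\alpha_1,\dots,\alpha_r\in\mathbb K$, and let $V_{h,i}\subseteq A_h$ be the $\mathbb K$-line through $(1,\alpha_i,\dots,\alpha_i^{\gamma w-1})$. Each $V_{h,i}$ has $\F$-dimension $d_h/(\gamma w)$, and by the Vandermonde determinant any $\gamma w$ of them span $A_h$. From now on all linear algebra is over $\F$.

\begin{defn}[Layer Maps]
Let $Z_h=A_{h-1}\otimes C$, regarded as a space of tuples $z=(z_1,\dots,z_r)$ with $z_i\in A_{h-1}$. For $1\leq e\leq\Delta$ and $1\leq i\leq r$, choose linear maps $\iota_{h,e,i}:A_{h-1}\to V_{h,i}$ uniformly and independently at random. Define $\iota_{h,e}:Z_h\to A_h$ by
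\[
\iota_{h,e}(z)=\sum_{i=1}^r\iota_{h,e,i}(z_i).
\]
For a subspace $G\subseteq A_h$, put $G^{e}=\{z_r: z\in Z_h,\ \iota_{h,e}(z)\in G\}\subseteq A_{h-1}$.
\end{defn}

By our assumption on $C$, the map $z\mapsto z_r$ from $Z_h$ to $A_{h-1}$ is surjective.

\begin{lem}[Children Need Nearly Independent Subspaces]\label{lem:layer}
Suppose the instance is a No instance, and fix $h$. With probability at least $1-2^{-\Delta}$, every subspace $G\subseteq A_h$ satisfies
\[
\dim G\geq\sum_{e=1}^\Delta\dim G^{e}-\theta\Delta d_{h-1}.
\]
\end{lem}

\begin{proof}
Write $d=d_{h-1}$, and omit the index $h$ from $Z$, $V$ and $\iota$. Call a subspace of $Z$ \emph{transverse} if $z\mapsto z_r$ is injective on it. Transverse subspaces have dimension at most $d$. We first claim that, for a fixed transverse $Y$ and a fixed subspace $U\subseteq A_h$ of codimension $u$,
\begin{equation}\label{eq:prob}
\Pr[\iota_e(Y)\subseteq U]\leq|\F|^{-u\dim Y/r}.
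\end{equation}

Choose vectors $z^1,z^2,\ldots\in Y$ successively, as follows. Let $S_j\subseteq A_{h-1}$ be the span of all components of $z^1,\dots,z^j$, so that $\dim S_j\leq jr$. As long as $jr<\dim Y$, transversality lets us choose $z=z^{j+1}\in Y$ with $z_r\notin S_j$. This produces at least $\dim Y/r$ vectors.

Take a functional $\phi$ which vanishes on $S_j$ but not on $z_r$. The vector $(\phi(z_1),\dots,\phi(z_r))$ lies in $C$ and has non-zero last coordinate. Hence at least $\gamma w$ of the components $z_i$ lie outside $S_j$. Now condition on the restrictions of all the maps $\iota_{e,i}$ to $S_j$; these determine $\iota_e(z^1),\dots,\iota_e(z^j)$. The vectors $\iota_{e,i}(z_i)$ with $z_i\notin S_j$ are still independent and uniform in the spaces $V_i$, and those spaces span $A_h$. So $\iota_e(z^{j+1})$ is uniform in $A_h$, and it lies in $U$ with probability $|\F|^{-u}$. This proves \eqref{eq:prob}.

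Suppose that some $G$ violates the inequality in the lemma. Choose transverse subspaces $X_e\subseteq\iota_e^{-1}(G)$ which map onto $G^e$, and put
\[
U_e=\sum_{e'<e}\iota_{e'}(X_{e'}),\qquad Y_e=X_e\cap\iota_e^{-1}(U_e).
\]
Then $\dim G\geq\dim U_{\Delta+1}=\sum_e(\dim G^e-\dim Y_e)$. So there is a family of transverse subspaces $Y_e\subseteq X_e$ with
\begin{equation}\label{eq:bad}
\sum_e\dim Y_e>\theta\Delta d\qquad\text{and}\qquad\iota_e(Y_e)\subseteq\sum_{e'<e}\iota_{e'}(X_{e'})\ \text{ for all }e.
\end{equation}

We bound the probability of this event by a union bound. Each transverse subspace is spanned by $d$ vectors of $Z$, and $\dim Z\leq dr$. There are therefore at most $|\F|^{2\Delta d^2r}$ families. Fix one, and reveal $\iota_1,\iota_2,\dots$ in turn. The space $U_e$ is determined before $\iota_e$ is revealed, and its codimension is at least $d_h-\Delta d=\theta\Delta d$. By \eqref{eq:prob}, the family satisfies \eqref{eq:bad} with probability at most $|\F|^{-(\theta\Delta d)^2/r}$. As $\theta^2\Delta\geq3r^2$, this is at most $|\F|^{-3\Delta d^2r}$. The total probability is at most $|\F|^{-\Delta d^2r}\leq2^{-\Delta}$.
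\end{proof}

\subsection{Hardness for Generators}

Take the complete $\Delta$-ary tree of height $H$, with its leaves at level $0$. Number its $L=\Delta^H$ leaves from left to right, so that the leaves below a node $v$ form an interval $[v^-,v^+]\subseteq[1,L]$. To a node $v$ at level $h$ attach a copy $A_v$ of $A_h$, and the grade
\[
\bp_v=\big((H+1)v^-,\ (H+1)(L-v^+),\ h\big).
\]
The spaces at level $h$ have total dimension
\begin{equation}\label{eq:level}
\Delta^{H-h}d_h=(1+\theta)^hL\leq2L.
\end{equation}

\begin{defn}[Tree Module]
The 3-parameter module $Q$ has as generators a basis of each $A_v$, placed at grade $\bp_v$. If $u$ is the $e$th child of a node $v$ at level $h$, then we impose the relations
\[
z_r-\iota_{h,e}(z)\in A_u\oplus A_v\qquad\text{at grade }\bp_u+(0,0,1),
\]
for $z$ in a basis of $Z_h$. Finally put $T=(H+1)(L+1)$. We impose three more relations on each generator, which kill it when the first or second coordinate reaches $T$ or the third reaches $H+1$.
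\end{defn}

These relations are well defined, since $\bp_u+(0,0,1)$ is above both $\bp_u$ and $\bp_v$.

\begin{lem}[Generating Sets of the Tree Module]\label{lem:tree}
For a Yes instance, $Q$ has a $1$-generating set with at most $2HL/\gamma$ elements. For a No instance, with probability at least $3/4$, every $H$-generating set of $Q$ has at least $L/2$ elements.
\end{lem}

\begin{proof}
Suppose $c\in C$ has last coordinate $1$ and weight at most $w$. At each node $v$ of level $h\geq1$, take a basis of $\sum_{i:c_i\neq0}V_{h,i}\subseteq A_v$. This space has dimension at most $d_h/\gamma$, so by \eqref{eq:level} we obtain a set $\cE$ with at most $2HL/\gamma$ elements. If $u$ is not the root and $y\in A_u$, then the relation for $z=y\otimes c$ shows that $ty\in\langle\cE\rangle$. The generators at the root are killed by $t$. So $\cE$ is $1$-generating.

Now take a No instance. With probability at least $1-H2^{-\Delta}\geq3/4$, the conclusion of Lemma~\ref{lem:layer} holds at every level. Assume that it does, and let $\cX$ be $H$-generating. We shall move all of $\cX$ to the root.

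For leaves $i\leq j$ put
\[
\bq_{ij}=\big((H+1)i+H,\ (H+1)(L-j)+H,\ H\big).
\]
Then $\bq_{ij}$ is the meet of $\bq_{ii}$ and $\bq_{jj}$, and $\bq_{ij}\leq\bq_{ll}$ whenever $i\leq l\leq j$. We have $\bp_v\leq\bq_{ij}$ exactly when $[i,j]\subseteq[v^-,v^+]$, and such nodes form a path ending at the root. The space $Q_{\bq_{ij}}$ is the direct sum of the $A_v$ along this path, modulo the relations attached to its edges. Since $z\mapsto z_r$ is surjective, the root space $A_H$ maps onto $Q_{\bq_{ij}}$.

For each $x\in\cX$ whose grade is below some $\bq_{ll}$, let $i$ and $j$ be the least and greatest such $l$. Choose a vector in the root space with the same image as $x$ in $Q_{\bq_{ij}}$. Let $G\subseteq A_H$ be the span of these vectors. Then $\dim G\leq|\cX|$, and for every leaf $l$ the image of $G$ in $Q_{\bq_{ll}}$ contains $\langle\cX\rangle_{\bq_{ll}}$.

Define subspaces $G_v\subseteq A_v$ by taking $G$ at the root, and $G_u=(G_v)^e$ when $u$ is the $e$th child of $v$. We claim that $G_l=A_l$ for every leaf $l$. Let $y$ span $A_l$. The element $t^Hy$ has grade $\bq_{ll}$ and lies in $\langle\cX\rangle$, so it is the image of some $g\in G$. Write $\iota_h$ for the layer maps along the path from $l$ to the root. There are then $z^h\in Z_h$ with
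\[
y-g=\sum_{h=1}^H\big(z^h_r-\iota_h(z^h)\big)\qquad\text{in }A_0\oplus\dots\oplus A_H.
\]
Comparing components gives $\iota_H(z^H)=g$, $\iota_h(z^h)=z^{h+1}_r$ for $1\leq h<H$, and $z^1_r=y$. Descending the path, we conclude that $y\in G_l$, as claimed.

Let $\sigma_h$ be the sum of $\dim G_v$ over the nodes at level $h$. We have shown that $\sigma_0=L$. Lemma~\ref{lem:layer} and \eqref{eq:level} give $\sigma_h\geq\sigma_{h-1}-2\theta L$. Therefore $|\cX|\geq\sigma_H\geq L-2H\theta L=L/2$.
\end{proof}

\subsection{Hardness for Presentations}

The module $Q$ has too many relations to give a gap for $\size$ directly. We therefore place quadratically many copies of $Q$ inside a module of linear size. In the quotient by these copies, the generators of $Q$ become relations, and they dominate the size.

\begin{lem}[Many Copies in a Small Module]\label{lem:copies}
Let $Q$ be a 3-parameter module which vanishes outside $[0,T)^3$, given by a presentation with $m$ generators and relations and with non-negative integer grades. For any integer $\nu\geq1$, one can construct a module $\widehat Q$ of size at most $8m\nu$, together with a submodule $Q^*$ which is a direct sum of $\nu(\nu+1)/2$ translates of $Q$ with disjoint supports. The running time is polynomial in $\nu$ and the length of the input.
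\end{lem}

\begin{proof}
We first express the relations of $Q$ using three filtrations. Let $V$ be the vector space with the generators of $Q$ as its basis. Let the relations be vectors $b_l\in V$ at grades $(r_{l1},r_{l2},r_{l3})$. Enlarge $V$ to a space $W$ by adjoining two basis vectors $f_l$ and $f'_l$ for each relation, so that $\dim W\leq2m$. For $a\in\R$ put
\[
E^1_a=\spn\{f_l:r_{l1}\leq a\},\qquad E^2_a=\spn\{f'_l:r_{l2}\leq a\},\qquad E^3_a=\spn\{b_l+f_l+f'_l:r_{l3}\leq a\},
\]
and let $E_\bp=E^1_{p_1}+E^2_{p_2}+E^3_{p_3}$. In a combination of these spanning vectors which lies in $V$, the vector $b_l+f_l+f'_l$ can occur only if $f_l$ and $f'_l$ are both available to cancel it. So $V\cap E_\bp$ is spanned by the relations of grade at most $\bp$. Hence $Q_\bp$ embeds in $W/E_\bp$, naturally in $\bp\in[0,T)^3$.

We next take three flags in general position. Let $U$ be the dual of the $\nu$-dimensional space of forms of degree $\nu-1$ in two variables $\xi,\zeta$. Let $U^1_i$, $U^2_i$ and $U^3_i$ be the annihilators of the forms divisible by $\xi^i$, $\zeta^i$ and $(\xi+\zeta)^i$ respectively. These three linear forms are pairwise coprime, so
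\begin{equation}\label{eq:flags}
\dim(U^1_{i_1}+U^2_{i_2}+U^3_{i_3})=\min(\nu,\ i_1+i_2+i_3).
\end{equation}

For $j\in\{1,2,3\}$, define an increasing filtration of $W\otimes U$ by
\[
\widehat E^j_{iT+a}=W\otimes U^j_i+E^j_a\otimes U^j_{i+1}\qquad(i\in\Z_{\geq0},\ 0\leq a<T).
\]
Put $\widehat Q_\bp=(W\otimes U)/(\widehat E^1_{p_1}+\widehat E^2_{p_2}+\widehat E^3_{p_3})$ for $\bp\geq0$, and $\widehat Q_\bp=0$ otherwise. This module has $\nu\dim W$ generators at the origin. A basis adapted to each filtration gives $\nu\dim W$ relations on each coordinate axis. So $\size(\widehat Q)\leq8m\nu$.

Consider the box $T(i_1,i_2,i_3)+[0,T)^3$, for non-negative integers $i_j$. If $i_1+i_2+i_3\geq\nu$, then $\widehat Q$ vanishes on it by \eqref{eq:flags}. If $i_1+i_2+i_3=\nu-1$, then $U/\sum_jU^j_{i_j}$ is a line, and each $U^j_{i_j+1}$ maps onto this line. On such a box $\widehat Q$ is therefore a translate of $\bp\mapsto W/E_\bp$, and it contains a translate of $Q$. Every internal map of $\widehat Q$ which leaves this box has zero target, so the translate is a submodule. There are $\nu(\nu+1)/2$ such boxes.
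\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
It suffices to treat $n=3$. Indeed, padding the grades of a presentation with zeros preserves interleavings. So does deleting the extra coordinates, since this amounts to restricting to large values of them. Padding therefore leaves $\mu_\eps$ unchanged.

Construct the tree module $Q$. Apply Lemma~\ref{lem:copies}, with $\nu$ equal to $16$ times the number of generators and relations used to define $Q$. Put $\Lambda=\nu(\nu+1)/2$, so that $\size(\widehat Q)\leq\Lambda$, and let $M=\widehat Q/Q^*$. The whole construction takes time $(rH)^{O(H)}$, using \cite{Sho90} to construct the extension fields.

For a Yes instance, Lemma~\ref{lem:tree} gives a $1$-generating set $\cE^*$ of $Q^*$ with at most $2\Lambda HL/\gamma$ elements. The surjection $\widehat Q/\langle\cE^*\rangle\to M$ has kernel killed by $t$. Using Lemmas~\ref{lem:shift} and~\ref{lem:gens} and the inequality $\gamma\leq L$, we obtain
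\[
\gen_{1/2}(Q)\leq\frac{2HL}\gamma,\qquad\size_{1/2}(M)\leq\Lambda+\frac{2\Lambda HL}\gamma\leq\frac{3\Lambda HL}\gamma .
\]

For a No instance, suppose that the conclusion of Lemma~\ref{lem:tree} holds. Each element of $Q^*$ lies in a single copy of $Q$, so every $H$-generating set of $Q^*$ has at least $\Lambda L/2$ elements. Let $F\to\widehat Q$ be a minimal free cover. The kernel of $F\to M$ maps onto $Q^*$. If $d_I(M,N)\leq H/2$, then by Lemma~\ref{lem:schanuel} this kernel has an $H$-generating set with at most $\Lambda+\rel(N)$ elements. Hence
\[
\gen_{H/2}(Q)\geq\frac L2,\qquad\size_{H/2}(M)\geq\frac{\Lambda L}2-\Lambda\geq\frac{\Lambda L}4 .
\]

Now compute an $(a,b)$-simplification at scale $1/2$, of $Q$ if $\mu=\gen$ and of $M$ if $\mu=\size$. The value of $\mu$ on the output decides the instance, with error probability at most $1/4$, provided that
\begin{equation}\label{eq:gap}
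a\leq H\qquad\text{and}\qquad12Hb<\gamma.
\end{equation}

For (i), take $H=\lceil c\rceil$ and a constant $\gamma>12Hc$. The reduction then takes polynomial time.

For (ii), take $H=\lceil(\log_2r)^{1/\eta}\rceil$ and $\gamma=\lfloor2^{\sqrt{\log_2r}}\rfloor$. The reduction takes quasi-polynomial time, and its output satisfies $\log m=O((\log r)^{1+1/\eta})$. Thus $\log^{1-\eta}m=O((\log r)^{1/\eta-\eta})=o(H)$, while $H\log^cm$ is polylogarithmic in $r$. So \eqref{eq:gap} holds for large $r$. In both cases the conclusion follows from Theorem~\ref{thm:ncp}.
\end{proof}

\section{Application to Denoising and Stable Betti Numbers}\label{sec:app}

Two filtering functions on a finite simplicial complex which differ by at most $\eps$ have $\eps$-interleaved sublevel set homology. Our results therefore apply directly to noisy measurements.

\begin{cor}[Denoising a Multifiltration]\label{cor:denoise}
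Let $f$ and $g$ be $\R^n$-valued filtering functions on a finite simplicial complex with $\|f-g\|_\infty\leq\eps$, and let $\eta\in(0,1]$. Let $N$ be the sublevel set homology of $f$ in some degree, and put $s=\size(N)$. From $g$, $\eps$ and $\eta$ alone, one can compute a module $M'$ with
\[
\size(M')\leq(1+\eta)s,\qquad d_I(M',N)=O(\eta^{-1}\eps\log^4s),
\]
in time polynomial in $1/\eta$ and the length of the input. For $n=2$ the factor $\log^4s$ may be omitted.
\end{cor}

\begin{proof}
Let $M$ be the sublevel set homology of $g$. Then $d_I(M,N)\leq\eps$, so $\size_\eps(M)\leq s$. Apply Theorem~\ref{thm:main}(iii) or Corollary~\ref{cor:two}, and use the triangle inequality.
\end{proof}

So the estimate is hardly more complicated than the true module, however many generators and relations the noise has created. Any stable invariant, including the fibered bar code, may then be computed from $M'$ with controlled error.

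In two parameters we also obtain a computable and stable substitute for the total Betti number. Put $\beta_\eps(M)=\size(\D_{\eps,1}M)$. A 2-parameter module has no more second syzygies than relations, so this is within a factor of two of the sum of all Betti numbers of $\D_{\eps,1}M$, which is its complexity in the sense of \cite{Vip20}.

\begin{cor}[Stability of Denoised Betti Numbers]
For 2-parameter modules with $d_I(M,N)\leq\delta$, we have
\[
\size_{3\eps/2}(M)\leq\beta_\eps(M)\leq10\size_\eps(M),\qquad\beta_{3\eps/2+\delta}(N)\leq10\,\beta_\eps(M).
\]
\end{cor}

\begin{proof}
The first two inequalities are Theorem~\ref{thm:two} with $k=1$. For the last, note that $\D_{\eps,1}M$ lies within $3\eps/2+\delta$ of $N$, and apply that theorem to $N$ at this scale.
\end{proof}

Up to constants, $\beta_\eps$ thus plays the role that the number of long bars plays in one parameter. The proof of Theorem~\ref{thm:hard} uses only the size of the output. Hence, over a finite field and unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no function of 3-parameter modules computable in polynomial time satisfies the first two inequalities with any constants.

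\end{document}
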